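\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Open stars and the intersection homology of the regular neighborhoods
of bottom strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's theorem on the Leray--Serre-type spectral
sequences for the intersection homology of a regular neighborhood, and of a
deleted regular neighborhood, of the bottom stratum of a stratified
PL-pseudomanifold. Both spectral sequences come from the cover of the
neighborhood by open stars. The difficulty special to intersection chains is
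met by splitting the barycentric subdivision operator into pieces that act as
a partition of unity. The proof starts from the definition of singular
intersection homology and uses no fibrations, path spaces, or sheaf theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give a short and elementary proof of a theorem of Friedman
\cite{F03} on the intersection homology of a regular neighborhood of the
bottom stratum of a stratified PL-pseudomanifold. Such a neighborhood does not
come with the structure of a bundle over the stratum. The theorem says that it
nevertheless has the spectral sequence one would expect of a bundle whose
fiber is the cone on the link.

\begin{theorem}[Theorem \ref{T: main}]\label{T: intro}
Let $X$ be an $n$-dimensional stratified PL-pseudomanifold, with locally
finite triangulation, whose skeleta $X_i$ are empty for $i<k$. Let $N$ be an
open regular neighborhood of $X_k$, let $L$ be the link of $X_k$ (which may
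depend on the component), and let $cL$ be the open cone on $L$. Fix a
perversity $\bar p$ and a local coefficient system $\mc G$ on $X-X_{n-2}$.
Then there are first quadrant homological spectral sequences
\begin{align*}
\bar E^2_{p,q}=H_p(X_k;\mc{IH}^{\bar p}_q(L;\mc G|L))
 &\ \Longrightarrow\ IH^{\bar p}_{p+q}(N-X_k;\mc G),\\
E^2_{p,q}=H_p(X_k;\mc{IH}^{\bar p}_q(cL;\mc G|cL))
 &\ \Longrightarrow\ IH^{\bar p}_{p+q}(N;\mc G),
\end{align*}
whose coefficients are local systems on $X_k$ with stalks
$IH^{\bar p}_q(L;\mc G|L)$ and $IH^{\bar p}_q(cL;\mc G|cL)$. The inclusion
$N-X_k\into N$ induces a map of spectral sequences, compatible with the
abutments. On $E^2$ this map comes from a homomorphism of the local systems
that is induced on stalks by $L\into cL$.
\end{theorem}

The proof in \cite{F03} replaces $N$ by the mapping cylinder of a homotopy
link, using work of Quinn \cite{Q} and Hughes \cite{Hu}. It develops a theory
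of stratified fibrations, computes $E^1$ with a K\"unneth theorem, and finds
$d^1$ by comparing trivializations over neighboring cells. Friedman later
treated more general neighborhoods, first over triangulated bases \cite{F05}
and then, by means of a sheaf built from the homotopy link, over general ones
\cite{F07a}. One can also argue with the Deligne sheaf. That route rests on
its constructibility \cite{GM2,Bo}, on its comparison with singular chains
\cite{F07b}, and on Poincar\'e duality in $X_k$.

None of this is needed here, and we never map $N$ to $X_k$. By its definition,
$N$ is the union of the open stars of the vertices of $X_k$, and the nerve of
this cover is $X_k$. Each nonempty intersection of these stars is an open
cone, and so has the intersection homology of a distinguished neighborhood.
The Mayer--Vietoris double complex of the cover then gives the theorem. The
main thing to prove is that this double complex computes intersection
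homology. The usual argument takes a chain apart simplex by simplex, which is
not permitted for intersection chains. Instead we sort the simplices of the
barycentric subdivision by the original vertex that they contain. The
resulting pieces are again intersection chains.

The argument is arranged as follows. Section \ref{S: chains} recalls the
definitions and constructs these pieces. Section \ref{S: stars} uses them to
show that the augmented double complex is acyclic. Section \ref{S: bundles}
defines the two local systems, and Section \ref{S: theorem} deduces the
theorem. An appendix, on which the proof does not depend, checks that our
local systems are the ones constructed in \cite{F03}.

Much of the method is classical. The spectral sequence of a cover goes back to
Leray; see Segal \cite{Se}. Our model is the treatment of fiber bundles by good
covers in Bott and Tu \cite[\S\S 8, 14, 15]{BT}, from which we take the formula
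for the contracting homotopy. Cutting intersection chains along a subdivision
is the idea behind the softness of the PL intersection chain sheaf
\cite[Chapter II]{Bo} and behind the theorems on small chains and
Mayer--Vietoris sequences in \cite{F07b,CST}. The operators $P_v$ below put
that idea in a linear form which handles a whole cover at once. Lemma
\ref{L: homotopy} is the homotopy invariance proved in \cite[\S 2]{F03}; we
include a short proof. Shrinking a conical neighborhood to compute local
intersection homology is also standard; see for instance \cite{F07b}.

We assume no result about intersection homology. From ordinary algebraic
topology we use the prism and subdivision identities \cite[\S 2.1]{Ha}, the
spectral sequence of a first quadrant double complex, and the fact that
simplicial chains compute homology with local coefficients
\cite[Chapter VI]{Wh}. For background on intersection homology, see
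\cite{GM1,GM2,Ki,Bo}.

\section{Homotopy and subdivision of intersection chains}\label{S: chains}

In this section we recall singular intersection homology, in the form used in
\cite{Ki,F03,F07b}, and describe the operators on chains that we need.

A \emph{filtered space} is a space $Z$ with closed subspaces
$\emptyset=Z_{-1}\subset\dots\subset Z_n=Z$. We assume $Z_{n-1}=Z_{n-2}$. The
\emph{stratum of codimension $j$} is $Z_{n-j}-Z_{n-j-1}$. Subspaces are
filtered by intersection, without change of codimensions. Let $\mc G$ be a
local system, that is, a bundle of modules, on $Z-Z_{n-2}$. A
\emph{coefficient} of a singular simplex $s:\Delta^i\to Z$ is a lift of $s$ to
$\mc G$ over the set $s^{-1}(Z-Z_{n-2})$. Chains are finite sums of simplices
with coefficients. Whenever we compose $s$ with a linear map
$a:\Delta^m\to\Delta^i$, for instance in taking boundaries, we compose its
coefficient with $a$ as well. In this way identities among linear chains in
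$\Delta^i$ carry over to chains with coefficients.

The simplex $s$ is \emph{allowable} if, for each $j$, the inverse image of the
stratum of codimension $j$ lies in the $(i-j+\bar p(j))$-skeleton of
$\Delta^i$. An \emph{intersection chain} is a chain $\xi$ such that $\xi$ and
$\bd\xi$ involve only allowable simplices. These form a complex $IC_*(Z)$ with
homology $IH_*(Z)$. We usually omit $\bar p$ and $\mc G$ from the notation.

Let $e_0,\dots,e_i$ be the vertices of $\Delta^i$. A \emph{flag} is a sequence
of faces $F_0\subset\dots\subset F_i=\Delta^i$ with $\dim F_l=l$. We write
$b_l$ for the barycenter of $F_l$; thus $b_0$ is a vertex. Linear simplices
are denoted by listing their vertices. All questions of allowability will
reduce to the following count.

\begin{lemma}\label{L: count}
If $s:\Delta^i\to Z$ is allowable, so is $s\circ a$ for each of the linear
simplices
\[
a=[b_i,\dots,b_0],\quad [b_i,\dots,b_1],\quad [b_i,\dots,b_m,F_m],\quad
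[e_0,\dots,e_m,e_m,\dots,e_i].
\]
Here $F_m$ stands for its list of vertices, and $i\geq1$ in the second case.
\end{lemma}

\begin{proof}
The dimension of $a$ is $i+\epsilon$, with $\epsilon=0,-1,1,1$ respectively.
If $F$ is an $r$-face of $\Delta^i$, then $a^{-1}(F)$ is the face spanned by
the vertices that $a$ sends into $F$. Now $b_l\in F$ forces $F_l\subset F$,
and so $l\leq r$. Hence there are at most $r+\epsilon+1$ such vertices. (In
the third case there are at most $(r-m+1)+(m+1)$ if $F_m\subset F$, and at most
$r+1$ otherwise.) So the inverse image of the $r$-skeleton lies in the
$(r+\epsilon)$-skeleton. Take $r=i-j+\bar p(j)$.
\end{proof}

A map $f:Y\to Z$ is \emph{stratum-preserving} if it sends each stratum into
the stratum of the same codimension. It then induces
$f_*:IH_*(Y;f^*\mc G)\to IH_*(Z;\mc G)$. Given a homotopy $f_t$ through such
maps, we always identify the systems $f_t^*\mc G$ with one another by path
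lifting.

\begin{lemma}\label{L: homotopy}
\begin{enumerate}
\item[(a)] If $f_t:Y\to Z$ is a stratum-preserving homotopy, then
$f_{0*}=f_{1*}$.
\item[(b)] Let $Y\subset Z$, and let $f_t:Z\to Z$ be a stratum-preserving
homotopy with $f_0=\id$, $f_t(Y)\subset Y$, and $f_1(Z)\subset Y$. Then the
inclusion induces an isomorphism $IH_*(Y)\to IH_*(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A coefficient of $f_0s$ extends uniquely over $s^{-1}(Y-Y_{n-2})\times I$ to a
lift of the homotopy $f_ts$. So the prism operator $Q$ of
\cite[Theorem 2.10]{Ha} is defined on chains with coefficients, and
$\bd Q+Q\bd=f_1-f_0$. Each simplex of $Qs$ has the same inverse images of
strata as one of the simplices $s\circ[e_0,\dots,e_m,e_m,\dots,e_i]$. If $\xi$
is an intersection chain, Lemma \ref{L: count} therefore shows that $Q\xi$ and
$\bd Q\xi=f_1\xi-f_0\xi-Q\bd\xi$ involve only allowable simplices. This proves
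(a). In (b), apply (a) in $Z$ and in $Y$ to see that $f_1$ induces an inverse.
\end{proof}

Next recall the subdivision operator $S$ and the chain homotopy $T$ from the
proof of \cite[Proposition 2.21]{Ha}. The first is the sum over all flags
\[
Ss=\sum\pm\, s\circ[b_i,\dots,b_0],
\]
where the sign is the product of the incidence numbers $[F_l:F_{l-1}]$. The
chain $Ts$ is a signed sum of simplices $s\circ[b_i,\dots,b_m,F_m]$, and
\begin{equation}\label{E: ST}
\bd S=S\bd,\qquad \bd T+T\bd=1-S.
\end{equation}
Let $\lambda:Z\to V$ be any function to a set of labels; no continuity is
required. For $v\in V$, define
\[
P_vs=\sum_{\lambda(s(b_0))=v}\pm\, s\circ[b_i,\dots,b_0],
\]
the part of $Ss$ that surrounds the vertices of $s$ labeled $v$. Then
$\sum_vP_v=S$, the sum being finite on each chain. None of $S$, $T$, $P_v$
enlarges supports. Although $P_v$ is not a chain map, it has the following
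property.

\begin{lemma}\label{L: partition}
The operators $S$, $T$, and $P_v$ take intersection chains to intersection
chains.
\end{lemma}

\begin{proof}
By Lemma \ref{L: count}, each takes an allowable simplex to a sum of allowable
simplices, so only the boundaries need attention. For $S$ and $T$, use
\eqref{E: ST}. For $P_v$, let $i\geq1$ and sort the terms of $\bd P_vs$ by the
barycenter that is omitted. The terms omitting $b_i$ add up to $P_v\bd s$. For
$0<l<i$, the terms omitting $b_l$ cancel in pairs, because the two flags that
differ only in $F_l$ have opposite signs and the same $b_0$. The remaining
terms have the form $\pm s\circ[b_i,\dots,b_1]$, and by Lemma \ref{L: count}
these are allowable if $s$ is. So for an intersection chain $\xi$, both
$\bd P_v\xi-P_v\bd\xi$ and $P_v\bd\xi$ involve only allowable simplices.
\end{proof}

\section{The cover by open stars}\label{S: stars}

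From now on $X$, $X_k$, and $N$ are as in Theorem \ref{T: intro}. Open regular
neighborhoods are meant in the sense of \cite[\S 6]{F03}, following Stone
\cite{St}: $N$ is a derived neighborhood of $X_k$ with its frontier removed.
Let $K$ be the derived triangulation in question. Then $K$ is locally finite,
each $X_i$ is a subcomplex, $X_k$ is a full subcomplex $A$, and $N$ is the
union of the open simplices of $K$ that have a vertex in $A$.

Let $V$ be the vertex set of $A$. For $v\in V$, let $\beta_v:X\to[0,1]$ be the
barycentric coordinate and $U_v=\{\beta_v>0\}$ the open star. Thus
$N=\bigcup_{v\in V}U_v$. For a finite set $\sigma\subset V$, put
$U_\sigma=\bigcap_{v\in\sigma}U_v$, with $U_\emptyset=N$. Since $A$ is full,
a nonempty $\sigma$ has $U_\sigma\neq\emptyset$ exactly when it is a simplex
of $A$.

To treat both spectral sequences together, \emph{let $Y$ denote either $N$ or
$N-X_k$}. For $p\geq-1$, let $C_p=\bigwedge^{p+1}\mathbb Z[V]$ be the
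augmented oriented chain groups of the full simplex on $V$. Their boundary
$\delta$ satisfies
\begin{equation}\label{E: cone}
\delta(v\wedge\sigma)=\sigma-v\wedge\delta\sigma .
\end{equation}
Orient each $\sigma$, and consider the double complex
\[
D_{p,q}=\bigoplus_{|\sigma|=p+1}\sigma\otimes IC_q(U_\sigma\cap Y)
\ \subset\ C_p\otimes IC_q(Y),\qquad p\geq-1,\quad q\geq0,
\]
with total differential $d=\delta+(-1)^p\bd$. Its column $p=-1$ is $IC_*(Y)$.

\begin{proposition}\label{P: acyclic}
The total complex of $D$ is acyclic.
\end{proposition}

\begin{proof}
For $y\in Y$, let $\lambda(y)$ be a vertex $v\in V$ for which $\beta_v(y)$ is
largest. Call a singular simplex in $Y$ \emph{small} if its image lies in
$U_{\lambda(y)}$ for every point $y$ of that image.

For any $s$, the simplices of $S^js$ are small once $j$ is large. Indeed, only
finitely many of the functions $\beta_v\circ s$ are nonzero, and by
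compactness their maximum is bounded below by some $\eta>0$. For large $j$,
each of them varies by less than $\eta$ on every simplex of the $j$th
subdivision of $\Delta^i$.

By Lemma \ref{L: partition}, we can define an operator on $C_*\otimes IC_*(Y)$
by
\[
\kappa(\sigma\otimes\xi)=\sum_{v\in V}(v\wedge\sigma)\otimes P_v\xi .
\]
By \eqref{E: cone}, we have $\delta\kappa+\kappa\delta=\sum_vP_v=S$. If $\xi$
is made of small simplices and supported in $U_\sigma$, then $P_v\xi$ is
supported in $U_v\cap U_\sigma$. So $\kappa$ takes those elements of $D_{p,q}$
that are made of small simplices into $D_{p+1,q}$. Also $S$ acts on $D$, and
by \eqref{E: ST} the operator $(-1)^pT$ is a chain homotopy between $S$ and
the identity of the total complex.

Now let $z=z_p+z_{p+1}+\dots+z_m$ be a cycle of total degree $m$, with $z_l$
in column $l$. Replacing $z$ by the homologous cycle $S^jz$, we may assume
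that $z_p$ is made of small simplices. Since $dz=0$, we have $\delta z_p=0$,
and hence $Sz_p=\delta\kappa z_p$. Therefore $Sz-d\kappa z_p$ is a cycle
homologous to $z$ that lies in the columns $\geq p+1$. Repeating this step, we
reach a cycle in the columns $>m$, and such a cycle is zero.
\end{proof}

\begin{corollary}\label{C: ss}
There is a first quadrant spectral sequence
\[
E^1_{p,q}=\bigoplus_{\sigma\in A,\ \dim\sigma=p}IH_q(U_\sigma\cap Y)
\ \Longrightarrow\ IH_{p+q}(Y),
\]
in which $d^1$ is the alternating sum of the maps induced by the inclusions
$U_\tau\subset U_\sigma$, for $\sigma$ a facet of $\tau$. It is natural for
the inclusion $N-X_k\subset N$.
\end{corollary}

\begin{proof}
The column $p=-1$ is a subcomplex of $D$. By Proposition \ref{P: acyclic} and
the long exact sequence, the quotient double complex, formed by the columns
$p\geq0$, has total homology $IH_*(Y)$. Filter it by columns. The whole
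construction is natural, since $D$ for $N-X_k$ is a subcomplex of $D$ for $N$.
\end{proof}

\section{Bundles of coefficients given by conical neighborhoods}
\label{S: bundles}

A \emph{chart} is an open set $W\subset N$ together with a stratum-preserving
homeomorphism $W\cong B\times cL$. Here $B$ is the open unit ball of
$\mathbb R^k$, the link $L$ is compact, $cL=(L\times[0,1))/(L\times0)$, and
$W\cap X_k$ corresponds to $B$ times the cone point. By the definition of a
stratified pseudomanifold, every point of $X_k$ has arbitrarily small
neighborhoods that are charts.

Fix $q$. For $U\subset N$ open and $x\in X_k$, put
\[
M(U)=IH_q(U\cap Y),\qquad \mc M_x=\varprojlim_{U\ni x}M(U),
\]
and for $x\in U$ let $\rho_{x,U}:\mc M_x\to M(U)$ be the projection.

\begin{lemma}\label{L: conical}
The map $\rho_{x,U}$ is an isomorphism if $U$ is a chart containing $x$. It is
also an isomorphism if $U=U_\sigma$ and $x$ is an interior point of the simplex
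$\sigma$ of $A$.
\end{lemma}

\begin{proof}
For $0<t\leq1$, define $h_t:U\to U$ in the two cases by
\[
h_t(b,[\ell,r])=\big((1-t)x+tb,\,[\ell,tr]\big),\qquad h_t(y)=(1-t)x+ty .
\]
Every open simplex in $U_\sigma$ has $\sigma$ as a face, so the second formula
makes sense and maps each such open simplex into itself. In both cases, then,
$h_t$ is a stratum-preserving homotopy with $h_1=\id$ and $h_th_{t'}=h_{tt'}$.
By Lemma \ref{L: homotopy}(b), the inclusion $h_t(U)\cap Y\subset U\cap Y$
induces an isomorphism on $IH_q$.

The sets $h_t(U)$ are open; in the second case $h_t(U)$ is given by the
inequalities $\beta_v>(1-t)\beta_v(x)$ for $v\in\sigma$. They form a
neighborhood basis at $x$, because $L$ is compact and $K$ is locally finite.
So the inverse limit can be taken over these sets, and there all the maps are
isomorphisms.
\end{proof}

For a chart $W$, the maps $\rho_{x,W}$ identify the family of modules
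$\mc M_x$, $x\in W\cap X_k$, with the product $(W\cap X_k)\times M(W)$. If
$W\subset U$, then $\rho_{x,U}$ is $\rho_{x,W}$ followed by the map
$M(W)\to M(U)$, which does not depend on $x$. Taking $U$ to be another chart,
we see that the transition functions are locally constant. So the $\mc M_x$
form a local system $\mc M$ on $X_k$. Taking $U$ arbitrary, we see that the
$\rho_{x,U}$ form a homomorphism from $\mc M|(U\cap X_k)$ to the constant
system with stalk $M(U)$.

\begin{corollary}\label{C: star}
For every simplex $\sigma$ of $A$, the maps $\rho_{x,U_\sigma}$ trivialize
$\mc M$ over $U_\sigma\cap X_k$.
\end{corollary}

\begin{proof}
They form a homomorphism of local systems, which is an isomorphism at the
barycenter of $\sigma$. The set $U_\sigma\cap X_k$ is star-shaped about that
point, hence connected.
\end{proof}

It remains to name the stalks. A chart $W$ has a stratum-preserving
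deformation retraction to $x\times cL$, and $W-X_k$ has one to
$x\times L\times\frac12$. By Lemma \ref{L: homotopy}(b), the stalk $\mc M_x$ is
therefore $IH_q(cL;\mc G|cL)$ when $Y=N$, and $IH_q(L;\mc G|L)$ when
$Y=N-X_k$. We denote $\mc M$ in these two cases by
$\mc{IH}^{\bar p}_q(cL;\mc G|cL)$ and $\mc{IH}^{\bar p}_q(L;\mc G|L)$. The
inclusions $U-X_k\subset U$ induce a homomorphism
\begin{equation}\label{E: coeff}
\mc{IH}^{\bar p}_q(L;\mc G|L)\longrightarrow\mc{IH}^{\bar p}_q(cL;\mc G|cL)
\end{equation}
that commutes with all the maps $\rho_{x,U}$. On stalks it is the map induced
by $L=L\times\frac12\into cL$.

\section{The intersection homology of the regular neighborhood}
\label{S: theorem}

We can now identify the $E^2$ terms.

\begin{theorem}\label{T: main}
For $Y=N-X_k$ and $Y=N$, the spectral sequences of Corollary \ref{C: ss}
converge to $IH^{\bar p}_*(N-X_k;\mc G)$ and $IH^{\bar p}_*(N;\mc G)$ and have
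\[
\bar E^2_{p,q}=H_p(X_k;\mc{IH}^{\bar p}_q(L;\mc G|L)),\qquad
E^2_{p,q}=H_p(X_k;\mc{IH}^{\bar p}_q(cL;\mc G|cL)),
\]
respectively. The inclusion $N-X_k\into N$ induces a map from the first to the
second, compatible with the abutments, which on $E^2$ is induced by the
coefficient homomorphism \eqref{E: coeff}.
\end{theorem}

\begin{proof}
Write $\hat\sigma$ for the barycenter of $\sigma$, and identify $M(U_\sigma)$
with $\mc M_{\hat\sigma}$ by $\rho_{\hat\sigma,U_\sigma}$. If $\sigma$ is a
facet of $\tau$, the map $M(U_\tau)\to M(U_\sigma)$ becomes
\[
\rho_{\hat\sigma,U_\sigma}^{-1}\circ\rho_{\hat\tau,U_\sigma}:
\mc M_{\hat\tau}\longrightarrow\mc M_{\hat\sigma}.
\]
The segment from $\hat\tau$ to $\hat\sigma$ lies in $U_\sigma\cap X_k$, so by
Corollary \ref{C: star} this map is transport in $\mc M$ along that segment.
Thus $(E^1_{*,q},d^1)$ is the simplicial chain complex of $A$ with
coefficients in $\mc M$, and its homology is $H_*(X_k;\mc M)$. Since
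\eqref{E: coeff} commutes with the maps $\rho$, the map of $E^1$ terms induced
by $N-X_k\into N$ is the chain map induced by \eqref{E: coeff}. The remaining
assertions are part of Corollary \ref{C: ss}.
\end{proof}

\appendix

\section{Comparison with the bundles defined by the homotopy link}

In \cite[\S\S 4--6]{F03} the local systems are described by means of path
spaces. We check here that they agree with ours, monodromy included. If $k=n$
the link and the path spaces are empty and there is nothing to check, so
assume $k\leq n-2$.

Let $\mc P$ be the space of paths $w:I\to N$ such that $w(0)\in X_k$ and
$w((0,1])$ lies in a single stratum of $N-X_k$. It has the compact-open
topology and is filtered according to that stratum. The evaluations
$\mathrm{ev}_\epsilon(w)=w(\epsilon)$, $0<\epsilon\leq1$, form a
stratum-preserving homotopy of maps $\mc P\to N-X_k$, and $\mc P$ carries the
coefficients $\mathrm{ev}_1^*\mc G$. Let $\mc L_x\subset\mc P$ consist of the
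paths starting at $x$. The first system of \cite{F03} has stalks
$IH_q(\mc L_x)$. Its transport along a path $u$ in $X_k$ is induced by $G_1$,
where $G_t:\mc L_{u(0)}\to\mc P$ is a stratum-preserving homotopy that starts
at the inclusion and satisfies $G_t(w)(0)=u(t)$. The second system is obtained
by coning these spaces and maps.

\begin{proposition}
These two systems, with the homomorphism between them, are isomorphic to those
in \eqref{E: coeff}.
\end{proposition}

\begin{proof}
Take $Y=N-X_k$. A chain $z$ in $\mc L_x$ has compact support. So for any
neighborhood $U$ of $x$, the chain $\mathrm{ev}_\epsilon z$ lies in $U-X_k$
for all small $\epsilon$. If $z$ is a cycle, Lemma \ref{L: homotopy}(a) shows
that the class of $\mathrm{ev}_\epsilon z$ in $M(U)$ is independent of small
$\epsilon$. This defines $\Phi_x:IH_q(\mc L_x)\to\mc M_x$.

Suppose that $u$ lies in a chart $W$. By compactness again, for small
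$\epsilon$ the homotopy $\mathrm{ev}_\epsilon G_t$ keeps the support of $z$ in
$W-X_k$. Transporting coefficients in $\epsilon$ commutes with transporting
them in $t$, since a square is simply connected. Hence
$\rho_{u(0),W}\Phi_{u(0)}[z]=\rho_{u(1),W}\Phi_{u(1)}[G_1z]$, and $\Phi$ is a
homomorphism of local systems.

To see that $\Phi_x$ is bijective, let $W$ be a chart containing $x$, and let
$\mc L_x^W\subset\mc L_x$ consist of the paths contained in $W$. The homotopy
that replaces $w(t)$ by $w(\epsilon t)$ preserves $\mc L_x^W$, and it moves
any compact subset of $\mc L_x$ into $\mc L_x^W$ when $\epsilon$ is small. So
$IH_q(\mc L_x^W)\cong IH_q(\mc L_x)$. On $IH_q(\mc L_x^W)$, the map
$\rho_{x,W}\Phi_x$ is induced by $\mathrm{ev}_1:\mc L^W_x\to W-X_k$. Extend the
contraction of Lemma \ref{L: conical} by $h_0\equiv x$, and let $\gamma(y)$ be
the path $t\mapsto h_t(y)$. Then $\mathrm{ev}_1\gamma=\id$, and
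\[
w_r(t)=\begin{cases}h_{t/r}(w(r)),&t<r,\\ w(t),&t\geq r,\end{cases}
\qquad 0\leq r\leq1,
\]
is a stratum-preserving homotopy from the identity of $\mc L_x^W$ to
$\gamma\,\mathrm{ev}_1$. It is continuous at $r=t=0$ because $x$ has a basis of
neighborhoods invariant under all $h_t$. It fixes $w(1)$, so it does not
change the coefficients. Thus $\mathrm{ev}_1$, and with it $\Phi_x$, induces an
isomorphism.

Finally, let $Z$ be $L$ or $\mc L_x$, and put $q_0=n-k-1-\bar p(n-k)\geq1$. The
usual cone formula \cite{Ki} holds for $Z$, for the usual reasons. If $q<q_0$,
allowable simplices of dimension at most $q+1$ miss the cone point, so
$IH_q(Z)\to IH_q(cZ)$ is an isomorphism. If $q\geq q_0$, the cone on an
allowable $q$-simplex is allowable, and its coefficient extends along the cone
lines. Every intersection $q$-cycle then bounds its cone, and $IH_q(cZ)=0$. So
in both constructions the homomorphism from the first system to the second is
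an isomorphism for $q<q_0$ and has zero target for $q\geq q_0$. The
identification of the first systems therefore extends to the second.
\end{proof}

\end{document}
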